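\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\title{Tribes Is Hard for a Simple Reason\\ in the Message Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bool}{\{0,1\}}
\newcommand{\tribes}{\mathsf{Tribes}_{m,\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sens}{\mathsf{S}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
  In the coordinator model, $k$ processors with $n$-bit inputs talk over
  private channels to a center that holds no input. Chattopadhyay and
  Mukhopadhyay showed that computing the Tribes function with bounded error
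  takes $\Omega(kn)$ bits in this model, for all $k\ge2$. Their proof goes
  through two direct-sum theorems for information complexity and a series of
  lemmas on Hellinger distance.

  We give a short, self-contained proof of the same bound that uses no
  direct-sum theorem, no Hellinger distance and no information theory. It rests
  on one identity: the statistical distance by which an input bit moves the
  transcript is the expectation of a bounded score that the owner of the bit can
  compute alone. The hard distribution is adapted from the work of Braverman et
  al.\ (FOCS'13) and of Jayram, Kumar and Sivakumar (STOC'03).
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Yao's model of two-party communication \cite{Yao79} has a natural extension to
networks, in which a message is seen only by the two ends of the link that
carries it. The basic case is the \emph{coordinator model} of Dolev and Feder
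\cite{DF92}. Each of $k$ processors holds $n$ bits and has a private channel to
a coordinator, who holds nothing and must announce the answer. Collecting all
the inputs costs $kn$ bits, and one would like to know which functions admit
nothing substantially cheaper.

Phillips, Verbin and Zhang \cite{PVZ12} proved randomized $\Omega(kn)$ bounds
for several problems by a method called symmetrization. It did not reach
Set-Disjointness, which asks whether the $k\times n$ matrix with the inputs as
its rows has a column of ones. That problem was settled, for $k=\Omega(\log n)$,
by Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan \cite{BEOPV13}, who
designed a notion of information cost for private channels. Ros\'en and Urrutia
\cite{RU19} later carried their approach over to networks with no coordinator.

The function $\tribes$ has one more level. Let $n=m\ell$ and cut the columns of
the matrix into $m$ \emph{blocks} of $\ell$ columns each. The value is $1$
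exactly when every block contains a column of ones. For two parties, Jayram,
Kumar and Sivakumar \cite{JKS03} proved an $\Omega(n)$ bound by information
complexity, and Harsha and Jain \cite{HJ13} found a second proof through the
smooth rectangle bound. Chattopadhyay and Mukhopadhyay \cite{CM15} combined and
extended the methods of \cite{BEOPV13} and \cite{JKS03} to obtain the tight
bound for $k$ processors, which in turn gives bounds for other networks
\cite{CR15}. We give a new proof of their theorem.

\begin{theorem}[\cite{CM15}]
  \label{thm:tribes}
  Fix $\varepsilon<1/2$. For all $k\ge2$, $m\ge1$ and $\ell\ge2$, a randomized
  protocol that computes $\tribes$ in the coordinator model with error at most
  $\varepsilon$ must communicate $\Omega(m\ell k)$ bits. The implied constant
  depends only on $\varepsilon$.
\end{theorem}

The condition $\ell\ge2$ is implicit in \cite{CM15} and is needed: for $\ell=1$
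the function is the AND of all the input bits, and $k$ bits suffice. Our proof
allows public coins and assumes no earlier lower bound, not even for two
parties. The case $m=1$ is the bound for Set-Disjointness, for every $k\ge2$.

\section{Overview \& comparison with earlier proofs}
\label{sec:overview}

\noindent{\bf Brief Summary:}
Define the \emph{sensitivity} of a protocol to a cell of the input matrix as the
statistical distance between the transcripts obtained with $0$ and with $1$ in
that cell. For a decision tree this is the probability of querying the cell, so
the sensitivities add up to the expected cost. We show that protocols behave in
a similar way. We consider the expected total sensitivity $\Sens$ of certain
cells of a random input. Correctness forces $\Sens=\Omega(kn)$
(Section~\ref{sec:lower}). On the other hand, $\Sens$ is exactly the total
advantage with which the processors can guess certain hidden random signs, and
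an advantage of $\Omega(kn)$ takes $\Omega(kn)$ bits of communication
(Section~\ref{sec:comm}).

\smallskip
\noindent{\bf More Detailed Account:}
The argument of \cite{CM15}, which is the only earlier proof we know for general
$k$, has four stages. A direct-sum theorem passes from Tribes to one block. A
second one, for a new measure called partial information cost, passes from one
block to two columns. Each needs a simulation protocol, and the second also
averages the chain rule over all orderings of the columns. The two-column
problem is then handled by converting information to Hellinger distance and
applying the cut-and-paste, Pythagorean, diagonal and global-to-local lemmas.
Finally, information is compared with communication.

We analyze the given protocol directly, and two things make this possible. The
first is Lemma~\ref{lem:score}, which writes the sensitivity to a cell in row
$i$ as the expectation of a score that depends only on row $i$ and channel $i$.
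This identity does the work of all four Hellinger lemmas. The second is the way
we sample the input. We draw a matrix over $\{0,1,*\}$ and then fill the stars
with fair coins. Apart from one column of ones planted in each block, every
column has a single $0$. It is either \emph{quiet}, with ones elsewhere, or
\emph{noisy}, with a random mixture of ones and stars elsewhere. Someone who
sees only the planted positions and row $i$ before the filling is missing one
fair bit at each remaining nonzero cell. At a star the missing bit is the
filling, and at a $1$ it is the type of the column. These bits are independent,
so all $n$ columns can be charged to channel $i$ at once, and there is no
smaller problem to reduce to. We obtain the communication bound in this way,
though not the bounds on the particular information measures of \cite{CM15}.

Several ideas are borrowed. Columns with one forced zero and two modes of
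probabilities $1/3$ and $2/3$ come from \cite{BEOPV13}. So does the insight that
a channel must reveal either the processor's bit or the mode. Planting a column
and comparing two candidate columns come from \cite{JKS03}, and were brought to
this model in \cite{CM15}. The stars are a form of the conditioning that makes
the inputs independent in \cite{Raz92,BJKS04}, and Lemma~\ref{lem:flip} is a
counterpart for statistical distance of the cut-and-paste lemma of
\cite{BJKS04}. The closest precedent for Lemma~\ref{lem:score} is due to Kamath,
Price and Woodruff \cite{KPW21}. For a promise version of Set-Disjointness in
the blackboard model, they avoid Hellinger distance by viewing statistical
distance as the probability that a player looks at its bit.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Communication complexity. }
At each step of a deterministic protocol the coordinator decides, from all that
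has been said so far, whether to halt with an answer, to send a bit to some
processor, or to take a bit from some processor. A bit supplied by a processor
is a function of its input and the history of its own channel. Protocols with
self-delimiting messages, as in \cite{BEOPV13}, are of this form. For a
transcript $t$, let $t^i$ be the history of channel $i$. We record each bit with
its direction, so $t^i$ is a word over four letters, and $\sum_i|t^i|$ bits are
communicated in all.

A randomized protocol is a distribution over deterministic ones, which covers
both private and public coins. Its cost is the largest number of bits it ever
communicates, and its error bound must hold on every input.

\medskip
\noindent\textbf{Templates. }
A \emph{template} is a matrix $x\in\{0,1,*\}^{k\times n}$, and $x^i$ is its
$i$th row. For a cell $a=(i,c)$, we write $x[a\to e]$ for $x$ with the entry
$x_a$ set to $e$. If $x_a\neq*$, we write $x\oplus a$ for $x$ with that entry
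flipped. To run a protocol on $x$, fill the stars with independent fair bits and
give row $i$ to processor $i$.

Fix a deterministic protocol, and let $P_x$ be the distribution of its
transcript on $x$. By induction on the steps, an input produces a given
transcript $t$ of the protocol exactly when each row $i$ is consistent with
$t^i$, meaning that processor $i$, holding that row, would supply the bits that
$t^i$ attributes to it. The rows are filled independently, so for every
transcript $t$ we have the rectangle property
\begin{equation}
  \label{eq:rectangle}
  P_x(t)=\prod_{i=1}^k\alpha_i(x^i,t^i).
\end{equation}
Here $\alpha_i(u,v)$ is the probability that a random filling of the row $u$ is
consistent with the history $v$ of channel $i$.

\medskip
\noindent\textbf{Statistical distance. }
Write $z_+=\max(z,0)$. The statistical distance between $P$ and $Q$ is
\[
  \Delta(P,Q)=\frac12\sum_t|P(t)-Q(t)|=\sum_t\big(P(t)-Q(t)\big)_+ .
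\]
The expectations of a $[0,1]$-valued function under $P$ and under $Q$ differ by
at most $\Delta(P,Q)$.

\begin{definition}[Sensitivity]
  The sensitivity of a deterministic protocol to the cell $a$ at the template
  $x$ is
  \[
    s_a(x)=\Delta\big(P_{x[a\to0]},\,P_{x[a\to1]}\big).
  \]
\end{definition}

Note that $s_a(x)$ does not depend on the entry $x_a$.

\section{Lower bound on the sensitivity of protocols for $\tribes$}
\label{sec:lower}

We draw a random template $\X$, with a label on each column, as follows. In each
block, independently, choose one column uniformly, label it \emph{planted} and
fill it with ones. Generate each remaining column independently in two steps.
\begin{enumerate}
\item Put a $0$ in a uniformly random row. Call the other $k-1$ cells of the
  column \emph{active}.
\item With probability $1/3$, label the column \emph{quiet} and put $1$ in all
  its active cells. Otherwise label it \emph{noisy} and put $1$ or $*$ in each
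  active cell, independently and with equal probability.
\end{enumerate}
A \emph{quiet cell} is an active cell of a quiet column. For a protocol $\Pi$,
let
\[
  \Sens(\Pi)=\E\sum_{a\text{ quiet}}s_a(\X).
\]
If $\Pi$ is randomized, then $s_a$ refers to the deterministic protocol selected
by the coins, and the expectation is over the coins as well. This section is
devoted to the following bound.

\begin{theorem}
  \label{thm:lower}
  Let $k,\ell\ge2$. If $\Pi$ computes $\tribes$ with error at most
  $\varepsilon$, then
  \[
    \Sens(\Pi)\ge\frac{1-2\varepsilon}{12}\,m(\ell-1)(k-1).
  \]
\end{theorem}

\subsection{Local scores}

The two lemmas below hold for any deterministic protocol.

\begin{lemma}
  \label{lem:score}
  For each cell $a=(i,c)$ there is a function $g_a(u,v)\in[-1,1]$ of a row $u$
  and a word $v$ with the following properties. Let $x$ be any template and let
  $\T$ be the transcript of a run on $x$.
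  \begin{enumerate}
  \item If $x_a\ne*$, then $g_a(x^i,\cdot)\ge0$ and
    $\E\big[g_a(x^i,\T^i)\big]=s_a(x)$.
  \item If $x_a=*$, then $\E\big[\sigma\, g_a(x^i,\T^i)\big]=s_a(x)$, where
    $\sigma=+1$ if this star is filled with $1$ and $\sigma=-1$ if it is filled
    with $0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $e\in\bool$ put $\beta_e=\alpha_i(u[c\to e],v)$, and define
  \[
    g_a(u,v)=
    \begin{cases}
      (1-\beta_{1-e}/\beta_e)_+ & \text{if } u_c=e\in\bool,\\
      \sgn(\beta_1-\beta_0)     & \text{if } u_c=*,
    \end{cases}
  \]
  where the first expression is read as $0$ if $\beta_e=0$. Take $u=x^i$ and
  $v=t^i$ for a transcript $t$. By \eqref{eq:rectangle} we have
  $P_{x[a\to e]}(t)=\beta_e r$, where $r=\prod_{j\ne i}\alpha_j(x^j,t^j)\ge0$
  does not depend on $e$. The expectations in the two cases are therefore
  \[
    \sum_t\beta_e r\,g_a=\sum_t(\beta_e r-\beta_{1-e}r)_+
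    \qquad\text{and}\qquad
    \frac12\sum_t(\beta_1r-\beta_0r)\,g_a=\frac12\sum_t|\beta_1r-\beta_0r|,
  \]
  and both equal $s_a(x)$.
\end{proof}

If a decision tree queries $a$ on the input $x\oplus b$, then it queries $a$ or
$b$ on $x$. The scores give the same union bound for protocols.

\begin{lemma}
  \label{lem:flip}
  If the cells $a,b$ lie in different rows and $x_a,x_b\neq*$, then
  \[
    s_a(x\oplus b)\le s_a(x)+s_b(x).
  \]
\end{lemma}

\begin{proof}
  Let $i$ be the row of $a$. The templates $x\oplus b$ and $x$ agree in row $i$.
  So $s_a(x\oplus b)$ and $s_a(x)$ are the expectations of the same
  $[0,1]$-valued function $t\mapsto g_a(x^i,t^i)$ under $P_{x\oplus b}$ and
  $P_x$. They differ by at most $\Delta(P_{x\oplus b},P_x)=s_b(x)$.
\end{proof}

\subsection{Lower bounding $\Sens(\Pi)$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Choose uniformly a tuple $(p,q,i,j)$ in which $p\ne q$ are columns of the same
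  block and $i\ne j$ are rows. Draw $\Y$ in the same way as $\X$, except that
  this block has the two planted columns $p$ and $q$. Consider the cells
  \[
    a=(i,p),\qquad b=(j,p),\qquad b'=(j,q).
  \]
  Every filling of $\Y\oplus b'$ is a $1$-input of $\tribes$, since column $p$
  and the planted columns of the other blocks are intact. Every filling of
  $\Y\oplus b'\oplus a$ is a $0$-input, since each column of the chosen block
  now contains a $0$. For fixed coins, $s_a(\Y\oplus b')$ is at least the
  difference between the acceptance probabilities on these two templates.
  Averaging gives $\E\,s_a(\Y\oplus b')\ge1-2\varepsilon$.

  Apply Lemma~\ref{lem:flip} to $a,b'$ at $\Y$, and to $a,b$ at
  $\Y\oplus a\oplus b$. As the sensitivity to a cell ignores the entry of that
  cell, we get
  \begin{align*}
    s_a(\Y\oplus b')&\le s_a(\Y)+s_{b'}(\Y),\\
    s_a(\Y)&\le s_a(\Y\oplus b)+s_b(\Y\oplus a).
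  \end{align*}
  The distribution of $(\Y,p,q,i,j)$ is unchanged if we exchange the names $p$
  and $q$, or the names $i$ and $j$. Hence, in each line, the two terms on the
  right have the same expectation, and
  \begin{equation}
    \label{eq:four}
    1-2\varepsilon\le2\,\E\,s_a(\Y)\le4\,\E\,s_a(\Y\oplus b).
  \end{equation}

  For a fixed tuple, $\Y\oplus b$ is distributed as $\X$ conditioned on the
  event that $q$ is planted and $p$ is quiet with its $0$ in row $j$. This event
  has probability $1/(3\ell k)$. The cell $(i,p)$ of $\X$ is quiet exactly when
  the event occurs for some $q\ne p$ in the block of $p$ and some $j\ne i$, and
  then $q$ and $j$ are unique. Summing over the $m\ell(\ell-1)k(k-1)$ tuples, we
  find
  \[
    \Sens(\Pi)=\frac{m\ell(\ell-1)k(k-1)}{3\ell k}\;\E\,s_a(\Y\oplus b).
  \]
  The theorem now follows from \eqref{eq:four}.
\end{proof}

\section{Sensitivity \& communication}
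\label{sec:comm}

It remains to show that a cheap protocol, correct or not, has small sensitivity.

\begin{theorem}
  \label{thm:upper}
  For every $\lambda>0$ there is a $K>0$, depending only on $\lambda$, such that
  every protocol $\Pi$ of cost $C$ satisfies
  \[
    \Sens(\Pi)\le\lambda kn+KC.
  \]
\end{theorem}

We use the fact that a short word cannot predict many independent signs. The
proof is the standard exponential moment argument; see \cite{RZ16} for an
information-theoretic version of the statement.

\begin{lemma}
  \label{lem:signs}
  For every $\lambda>0$ there is a $K>0$ such that the following holds for all
  $n\ge1$ and $d\le n$. Let $\sigma_1,\dots,\sigma_d$ be independent uniform
  signs. Let $\V$ be a random word of bounded length over four letters, which
  may depend on the signs in any way. Then, for any fixed functions
  $f_1,\dots,f_d$ from words to $[-1,1]$,
  \[
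    \E\sum_{c=1}^d\sigma_cf_c(\V)\le\lambda n+K\,\E|\V|.
  \]
\end{lemma}

\begin{proof}
  Choose $K$ so large that
  $\sum_ve^{-\lambda K|v|}=\sum_{h\ge0}(4e^{-\lambda K})^h\le e^{\lambda^2/2}$.
  Put $F(v)=\sum_c\sigma_cf_c(v)$. For a fixed word $v$ we have
  $\E\,e^{\lambda F(v)}=\prod_c\cosh(\lambda f_c(v))\le e^{\lambda^2n/2}$. By
  Jensen's inequality,
  \[
    e^{\lambda\,\E[F(\V)-K|\V|]}
    \le\E\,e^{\lambda F(\V)-\lambda K|\V|}
    \le\sum_ve^{-\lambda K|v|}\,\E\,e^{\lambda F(v)}
    \le e^{\lambda^2(n+1)/2}\le e^{\lambda^2n}.
  \]
  Take logarithms and divide by $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  By averaging over the coins, we may assume that $\Pi$ is deterministic. Draw
  $\X$, fill its stars, and let $\T$ be the resulting transcript. Give each
  active cell $a=(i,c)$ the score $G_a=g_a(\X^i,\T^i)$ and a sign $\sigma_a$, as
  in the table below. Given that $a$ is active, each of the three cases has
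  probability $1/3$. The last column is Lemma~\ref{lem:score}.
  \begin{center}
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{l|c|c}
      Case & $\sigma_a$ & $\E[\sigma_aG_a\mid\X\text{ and its labels}]$\\
      \hline
      $c$ quiet, $\X_a=1$ & $+1$ & $\phantom{-}s_a(\X)$\\
      $c$ noisy, $\X_a=1$ & $-1$ & $-s_a(\X)$\\
      $c$ noisy, $\X_a=*$ & $+1$ if filled with $1$, else $-1$
                                 & $\phantom{-}s_a(\X)$
    \end{tabular}
  \end{center}
  The entries of $\X$ outside $a$ have the same distribution in the second case
  as in the third, and they determine $s_a(\X)$. These two cases therefore
  cancel in expectation, leaving only the first. Summing over the cells gives
  \begin{equation}
    \label{eq:cancel}
    \Sens(\Pi)=\E\sum_{a\text{ active}}\sigma_aG_a.
  \end{equation}

  Now fix a row $i$, and condition on the positions of the planted columns and
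  on the unfilled row $\X^i$. This determines the active cells of the row, which
  are its nonzero cells outside the planted columns. It also fixes the functions
  $g_a(\X^i,\cdot)$. The signs of these cells are independent: given the planted
  positions, the columns with their labels and fillings are independent, and we
  have only conditioned each column on one of its own entries. Each sign is also
  uniform. At a star it is a fair coin, and at a $1$ the first two cases of the
  table are equally likely.

  So Lemma~\ref{lem:signs} applies with $\V=\T^i$. After averaging over the
  conditioning, it shows that row $i$ contributes at most
  $\lambda n+K\,\E|\T^i|$ to \eqref{eq:cancel}. Sum over $i$ and use
  $\sum_i|\T^i|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tribes}]
  Let $\Pi$ compute $\tribes$ with cost $C$ and error at most $\varepsilon$, and
  take $\lambda=(1-2\varepsilon)/96$. Since $m(\ell-1)(k-1)\ge kn/4$,
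  Theorems~\ref{thm:lower} and~\ref{thm:upper} give
  \[
    2\lambda kn\le\Sens(\Pi)\le\lambda kn+KC.
  \]
  Hence $C\ge(\lambda/K)\,m\ell k$, where $\lambda/K>0$ depends only on
  $\varepsilon$.
\end{proof}

\end{document}
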